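\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SPP}{\textup{MD-SPP}\xspace}
\newcommand{\RSPP}{\textup{MD-RSPP}\xspace}
\newcommand{\NP}{\textup{NP}}
\newcommand{\tc}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\parbox{0.97\linewidth}{%
#1\\[2pt]\textbf{Input:} #2\\[2pt]\textbf{Task:} #3}}\medskip}

\title{Fixed Routes Make Sortation Doubly Exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Planning the sortation of parcels in a network $D$ amounts to finding a subgraph of
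the transitive closure of $D$ that has outdegree at most $T$ and connects each of
$k$ commodities. The routes of the commodities may be prescribed (\SPP) or free
(\RSPP). Ganian, Hoang and Wietheger (MFCS 2026) proved both problems
fixed-parameter tractable in $k$, by two different algorithms whose running-time
bounds are triple- and double-exponential in $k$, respectively. We lower each
bound by one exponential and separate the two problems.
\begin{enumerate}
\item One algorithm solves \SPP in time $2^{2^{\Oh(k)}}$ and \RSPP in time
$2^{\Oh(k^2\log k)}$, up to polynomial factors. On acyclic networks, \SPP can be
solved in time $2^{\Oh(k\log k)}$.
\item For every fixed $T\ge2$, \SPP is \NP-hard already with logarithmically many
commodities. Our double-exponential bound is therefore optimal under the
Exponential Time Hypothesis.
\item \SPP is \NP-complete for $T=1$, a case in which \RSPP is solvable in
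polynomial time. This settles the main open question of Ganian, Hoang and Wietheger.
\end{enumerate}
\end{abstract}

\section{Introduction}

A facility in a parcel network needs one \emph{sort point} for every downstream
facility to which it sorts parcels, and it has room for only a few. The demand for
sort points can be reduced by packing parcels into containers that pass through
intermediate facilities unopened. Van Dyk, Klause, Koenemann and Megow~\cite{VKKM}
expressed this trade-off as a degree-bounded design problem in the transitive
closure $\tc(D)$ of the network $D$: an edge $(u,w)$ stands for a sort point at $u$
whose containers are next opened at $w$. In their model every commodity has a
prescribed route. Ganian, Hoang and Wietheger~\cite{GHW} added a variant in which
the routes are free.

\problem{\textsc{Min-Degree Sort Point Problem} (\SPP)}
{A digraph $D$, a target $T\in\mathbb N$, and a set $K$ of $k$ commodities
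$(s_i,t_i,P_i)$, where the \emph{route} $P_i$ is an $s_i$-$t_i$-path in $D$.}
{Decide whether some $H\subseteq\tc(D)$ of maximum outdegree at most $T$ contains,
for every $i$, an $s_i$-$t_i$-path that lies in $\tc(P_i)$.}

\problem{\textsc{Min-Degree Routing and Sort Point Problem} (\RSPP)}
{A digraph $D$, a target $T\in\mathbb N$, and a set $K$ of $k$ commodities
$(s_i,t_i)$.}
{Decide whether some $H\subseteq\tc(D)$ of maximum outdegree at most $T$ contains
an $s_i$-$t_i$-path for every $i$.}

Van Dyk et al.\ proved that \SPP is \NP-hard on oriented stars and gave exact and
approximation algorithms for classes of oriented trees. Ganian et al.\ showed that
both problems are \NP-hard for $T=2$, that \RSPP is polynomial-time solvable for
$T=1$, and that both are fixed-parameter tractable in
$k$~\cite[Theorems 2, 3, 10 and 11]{GHW}. Their algorithm for \RSPP uses color
coding and has parameter dependence $2^{\Oh(k2^k)}$. Their algorithm for \SPP ends
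with a search through the edge subsets of a graph whose order is bounded by a
Ramsey number with arguments exponential in $k$, so its analysis gives a
triple-exponential bound. To our knowledge, these are the best bounds known.

The two problems behaved alike under every parameterization examined in~\cite{GHW}.
That paper closes by asking for the complexity of \SPP when $T=1$, and by asking
whether a deeper connection between the problems leads to a common algorithm.

\subsection{Contributions}

We show that the two problems do have a common algorithm, but that their
complexities are far apart. Table~\ref{tab:results} lists the results.

In Section~\ref{sec:target} we prove that \SPP is \NP-complete for $T=1$.

Section~\ref{sec:algorithms} contains the faster algorithms. We build on the
algorithm for \RSPP in~\cite{GHW}, which guesses a colored template of the solution
and retains all vertices that can play a given role in it. That algorithm sweeps
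the template in topological order. This requires rearranging strongly connected
components, which fixed routes do not allow. We label the template edges by
commodities and replace the sweep by arc consistency~\cite{Mackworth}. The result
solves both problems and needs no Ramsey argument, although it still uses color
coding~\cite{AYZ}. Its running time depends on the size of a smallest solution,
which for \RSPP we reduce from $2^k+k$ to $\Oh(k^2)$. The proof adapts the counting
of branching events of Coppersmith and Elkin~\cite{CE}, which was applied to
reachability in~\cite{GHP}.

In Section~\ref{sec:lower} we prove that the double-exponential dependence for \SPP
is unavoidable under the Exponential Time Hypothesis (ETH). We encode a formula
using logarithmically many commodities, as Cygan, Pilipczuk and
Pilipczuk~\cite{CPP} did with cliques for \textsc{Edge Clique Cover}. The main
gadget is a de Bruijn-like \emph{corridor} in which $k$ commodities are forced to
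regroup $2^{\Omega(k)}$ times; it was suggested by the alternating paths in Hesse's
lower bound for shortcut sets~\cite{Hesse}. One corridor runs through the variables
and another through the clauses, like the two paths in the reduction of Fortune,
Hopcroft and Wyllie~\cite{FHW}.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Problem & Previously~\cite{GHW} & This paper & Reference\\
\midrule
\SPP, $T=1$ & open & \NP-complete & Thm.~\ref{thm:one}\\
\SPP & triple-exponential & $2^{\Oh(k^22^k)}$ & Thm.~\ref{thm:main}\\
\SPP, fixed $T\ge2$ & --- & no $2^{2^{o(k)}}$ under ETH & Cor.~\ref{cor:lower}\\
\SPP, $D$ acyclic & as for general $D$ & $2^{\Oh(k\log k)}$ & Thm.~\ref{thm:dag}\\
\RSPP & $2^{\Oh(k2^k)}$ & $2^{\Oh(k^2\log k)}$ & Thm.~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Overview of the results. Factors polynomial in the input size are omitted.}
\label{tab:results}
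\end{table}

\section{Preliminaries}

\subsection{Problem-Specific Definitions}

We write $[k]=\{1,\dots,k\}$. Digraphs have no loops, paths are directed and
simple, and SCC stands for strongly connected component. The transitive closure
$\tc(D)$ has an edge $(u,w)$ whenever $u\ne w$ and $D$ has a $u$-$w$-path.

Let $\I=(D,K,T)$ be an instance of either problem, and let $|\I|$ be its size. We
identify commodities with their indices and assume $s_i\neq t_i$. The vertices
$s_i$ and $t_i$ are the \emph{source} and the \emph{destination} of $i$. Sources
and destinations are \emph{terminals}, and $R$ is the set of terminals, so
$|R|\le2k$.

In \SPP, an edge $(u,w)$ of $\tc(D)$ is \emph{admissible} for $i$ if $u$ precedes
$w$ on $P_i$. In \RSPP, every edge of $\tc(D)$ is admissible for every $i$. A
\emph{witness path} of $i$ is an $s_i$-$t_i$-path whose edges are admissible for
$i$. A \emph{solution graph} is a subgraph of $\tc(D)$ of maximum outdegree at most
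$T$ that contains a witness path of every commodity. Both problems are clearly in
\NP. In our reductions we specify only the routes, and $D$ is their union.

\begin{fact}[{\cite[Lemma 4]{GHW}}]\label{fact:size}
Every YES-instance of \SPP has a solution graph that is the union of $k$ witness
paths and has at most $2^k+k$ vertices.
\end{fact}

\subsection{Parameterized Complexity}

We follow the terminology of~\cite{book}. A \emph{kernel of size $g(k)$} is a
polynomial-time algorithm that maps each instance with parameter $k$ to an
equivalent instance of size at most $g(k)$. ETH~\cite{IPZ} implies that
\textsc{3-SAT} on $n$ variables cannot be solved in time $2^{o(n)}$.

A set $U\subseteq\Sigma^L$ of words is \emph{$r$-universal} if every assignment of
symbols to at most $r$ positions is extended by some word in $U$.

\begin{fact}[\cite{NSS}; see {\cite[Section 5.6]{book}}]\label{fact:nss}
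\leavevmode
\begin{enumerate}
\item[(a)] Given $n$ and $N$, one can construct in time $2^{\Oh(N)}n^{\Oh(1)}$ a
family of functions $[n]\to[N]$ such that each subset of $[n]$ of size at most $N$
is mapped injectively by one of them.
\item[(b)] For fixed $r$ and a fixed alphabet $\Sigma$, one can construct in time
$L^{\Oh(1)}$ an $r$-universal set $U\subseteq\Sigma^L$ of size $\Oh(\log L)$.
\end{enumerate}
\end{fact}

Part (b) is usually stated for the binary alphabet. For the general case, let
$p=\lceil\log_2|\Sigma|\rceil$, take an $rp$-universal subset of $\{0,1\}^{Lp}$,
and apply a surjection $\{0,1\}^p\to\Sigma$ to each block of $p$ bits.

\section{Hardness for Target One}\label{sec:target}

In a graph of maximum outdegree one, of any two paths with the same first vertex
one is a prefix of the other. We use this to force a single path that selects a
literal from every clause, and to make further commodities travel along that path
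and inspect it.

\begin{theorem}\label{thm:one}
\SPP is \NP-complete when restricted to instances with $T=1$.
\end{theorem}

\begin{proof}
We reduce from \textsc{3-SAT}. Let the formula have $m$ clauses, and let
$\ell_{c,1},\ell_{c,2},\ell_{c,3}$ be the literals of clause $c\in[m]$. Create two
vertices $\rho,\tau$, and vertices $b_{c,j},r_{c,j}$ for all $c\in[m]$ and
$j\in[3]$. The vertex $b_{c,j}$ \emph{represents} $\ell_{c,j}$. We also write
$b_{c,0}$ for $\rho$.

Let $B_d$ be the sequence $b_{d,1},b_{d,2},b_{d,3}$, and obtain $B_d^{c,j}$ from
$B_d$ by deleting the vertices that represent the negation of $\ell_{c,j}$. There
are $7m+1$ commodities, with the following routes for $c\in[m]$ and $j\in[3]$:
\begin{align*}
\mathrm{main}&:\quad \rho,\ B_1,\dots,B_m,\ \tau;\\
\mathrm{exit}(c)&:\quad b_{c,3},\ b_{c,2},\ b_{c,1},\ B_{c+1},\dots,B_m,\ \tau;\\
\mathrm{link}(c,j)&:\quad r_{c,j},\ b_{c,j},\ b_{c,j-1};\\
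\mathrm{test}(c,j)&:\quad r_{c,j},\ b_{c,j-1},\dots,b_{c,0},\
B_1^{c,j},\dots,B_{c-1}^{c,j},\ b_{c,j}.
\end{align*}

Suppose the formula has a satisfying assignment. For each clause $c$ choose $j(c)$
such that $\ell_{c,j(c)}$ is true, and let $g_c=b_{c,j(c)}$. Let $H$ consist of
\begin{itemize}
\item the path $\rho,g_1,\dots,g_m,\tau$,
\item the edges $(r_{c,j},b_{c,j})$ and $(b_{c,j},b_{c,j-1})$ for all $c$ and all
$j\neq j(c)$, and
\item the edge $(r_{c,j},b_{c,j-1})$ for all $c$ and $j=j(c)$.
\end{itemize}
Every outdegree is at most one. The first item is a witness path of main, and
$b_{c,3},\dots,b_{c,j(c)},g_{c+1},\dots,g_m,\tau$ is one of $\mathrm{exit}(c)$. For
$j\ne j(c)$, the second item serves $\mathrm{link}(c,j)$ and $\mathrm{test}(c,j)$.
For $j=j(c)$, the third item serves $\mathrm{link}(c,j)$, and $\mathrm{test}(c,j)$
uses the path
\[
r_{c,j},\ b_{c,j-1},\dots,b_{c,0},\ g_1,\dots,g_{c-1},\ g_c .
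\]
This is a witness path because $g_1,\dots,g_{c-1}$ represent true literals and so
were not deleted from the route.

Conversely, let $H$ be a solution graph, and let $Q_0$ be the witness path of main.
Call a vertex \emph{early} if $H$ has a path from it to $\rho$ that avoids $\tau$.
Fix a clause $c$. The vertex $b_{c,0}=\rho$ is early. The vertex $b_{c,3}$ is not,
since the witness path of $\mathrm{exit}(c)$ leads from it to $\tau$ and avoids
$\rho$. Hence there is $j\in[3]$ such that $b_{c,j-1}$ is early and $b_{c,j}$ is
not. Let $g_c=b_{c,j}$.

The witness path of $\mathrm{link}(c,j)$ avoids $\tau$, so $r_{c,j}$ is early. Let
$Q'$ be the $r_{c,j}$-$\rho$-path that shows this, and let $Q$ be the witness path
of $\mathrm{test}(c,j)$. If $Q$ were a prefix of $Q'$, then $g_c$ would be early.
Thus $Q'$ is a prefix of $Q$, and $Q$ visits $\rho$. The part of $Q$ from $\rho$ to
$g_c$ avoids $\tau$, so it is a prefix of $Q_0$. It follows that $g_c$ lies on
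$Q_0$, and that all vertices preceding it on $Q_0$ lie on the route of
$\mathrm{test}(c,j)$.

This holds for every clause. By the order of the main route, $g_d$ precedes $g_c$
on $Q_0$ whenever $d<c$. So $g_d$ occurs in $B_d^{c,j}$ and does not represent the
negation of $\ell_{c,j}$. The literals represented by $g_1,\dots,g_m$ can therefore
all be made true, which satisfies the formula.
\end{proof}

\section{Faster Algorithms in the Number of Commodities}\label{sec:algorithms}

We first bound the size of solutions for \RSPP. We then give an algorithm that
finds small solutions for either problem, and finally treat acyclic networks.

\subsection{Quadratic Solutions for \RSPP}

\begin{lemma}\label{lem:quadratic}
Every YES-instance of \RSPP has a solution graph with at most $k^2+k$ non-terminal
vertices and at most $2k^2+4k$ edges.
\end{lemma}

\begin{proof}
Let $H$ be a solution graph that minimizes $|V(H)|+|E(H)|$. An edge is \emph{inner}
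if its ends lie in the same SCC of $H$, and \emph{outer} otherwise.

First, every vertex has at most one inner out-edge. Indeed, let $C$ be an SCC with
at least two vertices. Each vertex of $C$ has an inner out-edge, and any two
vertices of $C$ are joined in both directions in $\tc(D)$. Replacing the inner
edges of $C$ by a cycle through $C$ preserves reachability and increases no
outdegree. By minimality, $C$ has exactly $|C|$ inner edges, one leaving each
vertex.

Second, every non-terminal $v$ has outdegree at least two. If $v$ has no
out-neighbor, we can delete it. If $w$ is its only out-neighbor, we can delete $v$
and add $(u,w)$ for each in-neighbor $u\neq w$ of $v$. Either operation gives a
smaller solution graph.

Consequently, every non-terminal has an outer out-edge. Let $d(C)$ be the number of
edges leaving the SCC $C$. If $C$ contains no terminal, then $d(C)\geq2$: either
$C$ is a single vertex and all its out-edges are outer, or $C$ has at least two
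vertices and each has an outer out-edge. So at most $2k$ SCCs have $d(C)=1$.

Contract the SCCs, keeping parallel edges. This gives an acyclic multigraph whose
edges are the outer edges. Give these edges distinct powers of two as lengths, so
that shortest paths are unique. Let $\pi_i$ be the shortest path from the SCC of
$s_i$ to the SCC of $t_i$. Each outer edge lies on some $\pi_i$, as otherwise it
could be deleted from $H$.

Two commodities $i,j$ \emph{split} at $C$ if $\pi_i$ and $\pi_j$ both leave $C$, by
different edges. Suppose they split at two SCCs $C$ and $C'$. By acyclicity both
paths visit these in the same order, so they contain two different shortest paths
between them, which is impossible. Thus each pair splits at most once. Choosing one
commodity for each edge leaving $C$ shows that at least $\binom{d(C)}2$ pairs split
at $C$. Since $d\le2\binom d2$ for $d\neq1$, the number of outer edges is
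\[
\sum_C d(C)\ \le\ 2k+2\sum_C\binom{d(C)}2\ \le\ 2k+2\binom k2\ =\ k^2+k .
\]
Hence $H$ has at most $k^2+k$ non-terminals and at most $k^2+3k$ vertices. The
latter number also bounds the inner edges, so $|E(H)|\le 2k^2+4k$.
\end{proof}

\subsection{One Algorithm for Both Problems}

Fix an instance and an integer $N$. The set of \emph{colors} is the disjoint union
$R\cup[N]$. A \emph{coloring} is a map $\chi\colon V(D)\to R\cup[N]$ with
$\chi(v)=v$ for $v\in R$ and $\chi(v)\in[N]$ for $v\notin R$. In particular, each
terminal is the only vertex of its color.

\begin{definition}[Template]
A \emph{template} is a digraph $\Gamma$ on the set of colors, of maximum outdegree
at most $T$, with a label $\lambda(e)\subseteq[k]$ on each edge $e$. We require,
for every $i\in[k]$, that the edges $e$ with $i\in\lambda(e)$ contain an
$s_i$-$t_i$-path.

Given a coloring $\chi$, an edge $(u,w)$ of $\tc(D)$ \emph{realizes} the edge
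$e=(\chi(u),\chi(w))$ of $\Gamma$ if it is admissible for all $i\in\lambda(e)$. A
set $S\subseteq V(D)$ is \emph{closed} if, for every $u\in S$ and every edge $e$ of
$\Gamma$ leaving $\chi(u)$, there is $w\in S$ such that $(u,w)$ realizes $e$.
\end{definition}

A closed set may contain many vertices of the same color. This is what makes closed
sets easy to find, and the next lemma shows that it does no harm.

\begin{lemma}\label{lem:closed}
Given a template and a coloring, one can decide in polynomial time whether some
closed set contains $R$. If one does, then a solution graph exists and can be
computed in polynomial time.
\end{lemma}

\begin{proof}
Start with $S=V(D)$, and repeatedly delete a vertex $u$ that violates the
definition of closedness for the current $S$. By induction, no vertex of any closed
set is ever deleted. The final set is closed, so it is the unique largest closed
set, and we check whether it contains $R$.

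Suppose it does. For each $u\in S$ and each edge $e$ of $\Gamma$ leaving $\chi(u)$,
choose one edge $(u,w)$ with $w\in S$ that realizes $e$. The chosen edges form a
graph $H\subseteq\tc(D)$ of maximum outdegree at most $T$. For a commodity $i$,
take an $s_i$-$t_i$-path $e_1,\dots,e_p$ in $\Gamma$ whose labels all contain $i$.
Starting at $s_i\in S$, follow the edges of $H$ chosen for $e_1,\dots,e_p$ in turn.
These edges are admissible for $i$, and they form a path because the colors along
it are distinct. The last vertex has color $t_i$ and so equals $t_i$. Thus $H$
contains a witness path of $i$.
\end{proof}

We can now prove the main algorithmic result.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that solves \SPP in time
$2^{\Oh(k^22^k)}|\I|^{\Oh(1)}$ and \RSPP in time $2^{\Oh(k^2\log k)}|\I|^{\Oh(1)}$.
\end{theorem}

\begin{proof}
For \SPP let $N=2^k+k$ and $M=kN$. For \RSPP let $N=k^2+k$ and $M=2k^2+4k$. By
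Fact~\ref{fact:size} and Lemma~\ref{lem:quadratic}, a YES-instance has a solution
graph $H$ with at most $N$ non-terminals and at most $M$ edges.

Apply Fact~\ref{fact:nss}(a) to $V(D)\setminus R$ to obtain a family of colorings.
Enumerate the templates with at most $M$ edges; for \RSPP, use only those in which
every label is $[k]$. Run the test of Lemma~\ref{lem:closed} on each pair of a
template and a coloring, and accept if some test succeeds. By that lemma, only
YES-instances are accepted.

Now let $H$ be as above. Some coloring $\chi$ in the family is injective on $V(H)$.
For each edge $(u,w)$ of $H$, give $\Gamma$ the edge $(\chi(u),\chi(w))$, labeled
by the set of all commodities for which $(u,w)$ is admissible. For \RSPP this set
is $[k]$. The images of the witness paths show that $\Gamma$ is a template, and it
is among those enumerated. By injectivity, the edges of $\Gamma$ leaving $\chi(u)$
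are exactly the images of the edges of $H$ leaving $u$, for every $u\in V(H)$.
Hence $V(H)$ is a closed set containing $R$, and the algorithm accepts.

For \SPP, the number of labeled digraphs enumerated is at most
$((N+2k)^22^k+1)^M=2^{\Oh(k^22^k)}$. For \RSPP, it is at most
$((N+2k)^2+1)^M=2^{\Oh(k^2\log k)}$. Both bounds absorb the factor $2^{\Oh(N)}$ for
the colorings.
\end{proof}

\subsection{Acyclic Networks}

If all routes follow one topological order, we can sweep through the network and
remember only which commodities currently share a container.

\begin{theorem}\label{thm:dag}
If $D$ is acyclic, then \SPP can be solved in time $2^{\Oh(k\log k)}|\I|^{\Oh(1)}$.
\end{theorem}

\begin{proof}
Let $v_1,\dots,v_n$ be a topological order and $V_j=\{v_1,\dots,v_j\}$. Let $K_j$
be the set of commodities $i$ with $s_i\in V_j$ and $t_i\notin V_j$, so that
$K_0=K_n=\emptyset$. A \emph{step at $v_j$} turns a partition of $K_{j-1}$ into a
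partition of $K_j$ as follows.
\begin{enumerate}
\item \emph{Open} some blocks. Every commodity in an opened block must have $v_j$
on its route, and every commodity with destination $v_j$ must be in an opened
block.
\item Take the union of the opened blocks, remove the commodities with destination
$v_j$, and add those with source $v_j$.
\item Divide this set into at most $T$ nonempty blocks, said to be \emph{created}
at $v_j$. Keep the unopened blocks unchanged.
\end{enumerate}
There are at most $k^k$ partitions for each $j$, and at most $2^kk^k$ steps from
each. Dynamic programming thus decides within the stated time whether there is a
sequence of steps at $v_1,\dots,v_n$ that starts from the empty partition. We show
that this is the case exactly for YES-instances.

Given a solution graph, fix witness paths and group the commodities of $K_j$
according to the unique edge by which their witness path leaves $V_j$. These
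partitions form a sequence of steps: at $v_j$ we open the blocks of the edges
entering $v_j$ and create the blocks of the edges leaving it.

Conversely, in a sequence of steps every block is created at some vertex $u$ and
opened at a later vertex $w$. Add the edge $(u,w)$ for this block. Every outdegree
is then at most $T$. Both $u$ and $w$ lie on the route of each commodity in the
block, and in this order, because routes follow the topological order. So the edges
of the successive blocks containing $i$ form a witness path of $i$.
\end{proof}

\section{A Double-Exponential Lower Bound}\label{sec:lower}

Throughout this section, fix $T\geq2$ and let $\Sigma=\{0,\dots,T-1\}$. We build a
gadget in which $\Oh(\log q)$ commodities make $q$ independent choices, and then
let two such gadgets compete for vertices.

\subsection{Corridors}

\begin{definition}[Corridor]
A \emph{corridor} with $q$ stages and $d$ options has layers $0,\dots,3q$. Each of
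its vertices lies in one layer and carries a \emph{tag} from $\Sigma^2$.
\begin{itemize}
\item Each layer $0,3,\dots,3q$ has one vertex for every tag. These vertices are
the \emph{gates}.
\item For each \emph{stage} $h\in[q]$ and each $\alpha\in[d]$, each of the layers
$3h-2$ and $3h-1$ has one vertex for every tag. These $2T^2$ vertices form
\emph{option} $\alpha$ of stage $h$. Its vertices in layer $3h-1$ with tags $(0,0)$
and $(0,1)$ are its first and second \emph{slot}.
\end{itemize}
Let $U$ be a $(T+4)$-universal set of words $\beta=\beta_0\dots\beta_{3q+1}$ over
$\Sigma$, as provided by Fact~\ref{fact:nss}(b). A vertex in layer $j$
\emph{matches} $\beta$ if its tag is $(\beta_j,\beta_{j+1})$.

There is one commodity for each $(\beta,y)\in U\times[d]$. Its route consists of
all vertices matching $\beta$, in the following order. It starts at the gate in
layer $0$. For $h=1,\dots,q$, it passes through the options of stage $h$ one after
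another and then through the gate in layer $3h$. Within an option it visits layer
$3h-2$ before layer $3h-1$. Option $y$ comes last in every stage, and the other
options come in increasing order.
\end{definition}

The words ensure that every vertex in use needs all $T$ of its out-edges just to
reach the next layer. The index $y$ prevents commodities from gaining extra
out-edges by moving from one option to another.

\begin{lemma}\label{lem:corridor}
Consider an \SPP instance with target $T$ that contains a corridor, whose vertices
may also lie on other routes.
\begin{enumerate}
\item[(a)] For every choice of one option per stage, the commodities of the
corridor have witness paths that use only gates and vertices of chosen options, and
whose union has maximum outdegree at most $T$.
\item[(b)] In every solution graph, each stage has an option such that both its
slots have exactly $T$ out-neighbors, all of them gates of this corridor.
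\end{enumerate}
\end{lemma}

\begin{proof}
For (a), keep only the gates and the chosen options. Each layer then has exactly
one vertex for each tag. The kept vertices that match $\beta$ form a witness path
of $(\beta,y)$. On these paths, a vertex in layer $j$ with tag $(a,b)$ is followed
by one of the $T$ kept vertices in layer $j+1$ with a tag of the form $(b,z)$.

For (b), fix a solution graph and a witness path of each commodity. A
\emph{pattern at layer $j$} is an assignment $\sigma$ of symbols to the positions
$i,\dots,j+1$, for some $i\geq0$ with $j-2\le i\le j$. It fixes at most four
positions, and none beyond $j+1$. A vertex in layer $j$ \emph{collects} $\sigma$ if
it lies on the witness path of every commodity $(\beta,y)$ for which $\beta$
extends $\sigma$.

\begin{claim}\label{claim:step}
Suppose a vertex $v$ in layer $j<3q$ collects a pattern $\sigma$. Then $v$ has
exactly $T$ out-neighbors $w_0,\dots,w_{T-1}$, where $w_z$ lies in layer $j+1$ and
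has tag $(\sigma_{j+1},z)$. If $j\equiv1\pmod3$, they belong to the same option as
$v$. Every commodity $(\beta,y)$ whose witness path visits $v$ continues to
$w_{\beta_{j+2}}$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\alpha$ be the index of the option containing $v$, or let $\alpha=1$ if $v$ is
a gate. Let $W$ be the set of successors of $v$ on the witness paths of the
commodities $(\beta,\alpha)$ with $\beta$ extending $\sigma$. Then $|W|\le T$, and
\begin{equation}\label{eq:cover}
\text{every $\beta\in U$ that extends $\sigma$ is matched by some vertex of $W$.}
\end{equation}
On the routes of these commodities, option $\alpha$ is last in its stage. So all
vertices of $W$ lie in layers greater than $j$. Moreover, if $j\equiv1\pmod 3$,
then those in layer $j+1$ belong to the option of $v$.

Suppose that for each layer $p$ that meets $W$, some symbol $z_p$ is not the second
tag entry of any vertex of $W$ in layer $p$. There are at most $T$ such layers, and
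$\sigma$ fixes none of the positions $p+1\geq j+2$. By universality, some
$\beta\in U$ extends $\sigma$ and has $\beta_{p+1}=z_p$ for all these $p$. No vertex
of $W$ matches this word, contradicting~\eqref{eq:cover}.

Hence in some layer $p$, all $T$ symbols occur as second tag entries of vertices of
$W$. It follows that $W=\{w_0,\dots,w_{T-1}\}$ lies entirely in layer $p$, where
$w_z$ has tag $(a_z,z)$ for some $a_z$, and that $W$ is the whole out-neighborhood
of $v$.

If $p\geq j+2$, then $\sigma$ fixes neither position $p$ nor position $p+1$. Since
$6\le T+4$, some $\beta\in U$ extends $\sigma$ and has $\beta_{p+1}=0$ and
$\beta_p\neq a_0$. This again contradicts~\eqref{eq:cover}, so $p=j+1$.
Applying~\eqref{eq:cover} to a word that extends $\sigma$ and has $\beta_{j+2}=z$
gives $a_z=\sigma_{j+1}$.

Finally, a commodity $(\beta,y)$ that visits $v$ does not end there, because
$j<3q$. It continues to an out-neighbor of $v$ that matches $\beta$, and the only
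candidate is $w_{\beta_{j+2}}$.
\end{proof}

We now show by induction that every gate collects its own tag, viewed as a pattern
with two positions. This holds in layer $0$, whose gates are the sources. Assume it
holds in layer $j=3h-3<3q$, and consider a commodity $(\beta,y)$. It visits the
gate of layer $j$ that matches $\beta$. We apply Claim~\ref{claim:step} three
times.
\begin{enumerate}
\item From the gate, the commodity continues to a vertex $v'$ in layer $j+1$ that
depends only on $\beta_j\beta_{j+1}\beta_{j+2}$. So $v'$ collects this pattern.
\item From $v'$, it continues to a vertex $v''$ in layer $j+2$ that belongs to the
same option as $v'$ and depends only on $\beta_j\dots\beta_{j+3}$. So $v''$ collects
this pattern.
\item The vertex $v''$ has exactly $T$ out-neighbors, all in layer $3h$, and the
commodity continues to the gate of that layer that matches $\beta$.
\end{enumerate}
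This completes the induction. To obtain (b) for stage $h$, take two words of $U$
in which $\beta_j\dots\beta_{j+3}$ equals $0000$ and $0001$, respectively. They
lead to the same vertex $v'$, and their vertices $v''$ are the two slots of the
option containing $v'$. The third step gives the required property of these slots.
\end{proof}

A single corridor has $k=\Oh(\log q)$ commodities, and by the proof above every
solution graph contains all its gates. So the exponential bound in
Fact~\ref{fact:size} is necessary, and Lemma~\ref{lem:quadratic} has no analogue
for \SPP.

\subsection{The Reduction}

We reduce from \textsc{3-SAT-(2,2)}, in which every clause has three literals and
every literal occurs exactly twice. This problem is \NP-complete~\cite{DD}.

\begin{theorem}\label{thm:lower}
For every fixed $T\ge2$, there is a polynomial-time algorithm that transforms a
\textsc{3-SAT-(2,2)} formula with $n$ variables into an equivalent \SPP instance
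with target $T$ and $\Oh(\log n)$ commodities.
\end{theorem}

\begin{proof}
The formula has $m=4n/3$ clauses. Create a \emph{variable corridor} with $n$ stages
and two options; the options of the stage of a variable $x$ stand for the literals
$x$ and $\bar x$. Create a \emph{clause corridor} with $m$ stages and three
options; the options of the stage of a clause stand for the three literal
occurrences in it.

Each literal $\ell$ has one option in the variable corridor, and its two
occurrences have two options in the clause corridor. Identify the two slots of the
former with the first slots of the latter two, one with each. No two vertices of
the same corridor are identified, so all routes remain paths. The corridors share
no gate. By Fact~\ref{fact:nss}(b), the construction takes polynomial time and has
$\Oh(\log n)$ commodities.

Suppose the formula has a satisfying assignment. In the variable corridor choose
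the options of the \emph{false} literals. In the clause corridor choose an
occurrence of a \emph{true} literal in each stage. No vertex belongs to a chosen
option of both corridors. The two graphs given by Lemma~\ref{lem:corridor}(a) are
therefore vertex-disjoint, and their union is a solution graph.

Conversely, given a solution graph, choose in each stage of each corridor an option
as in Lemma~\ref{lem:corridor}(b). Make the literals chosen in the variable
corridor false; this defines an assignment. Suppose the option chosen for some
clause is an occurrence of a false literal $\ell$. Its first slot is then also a
slot of the chosen option of $\ell$. This vertex has $T$ out-neighbors, and they
are gates of both corridors, which is impossible. So every clause contains a true
literal.
\end{proof}

In these instances, many commodities have the same source and destination and
differ only in their routes. This can be avoided by attaching to each destination
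$t$ a binary out-tree with one leaf for each commodity ending at $t$, and extending
the routes to the leaves. The solution graph built above extends by adding the
trees, since its destinations have outdegree zero. In the other direction,
contracting each tree into its root turns a solution of the new instance into one
of the old.

\begin{corollary}\label{cor:lower}
For every fixed $T\geq2$, the following hold for \SPP with target $T$.
\begin{enumerate}
\item[(a)] Unless ETH fails, it cannot be solved in time
$2^{2^{o(k)}}|\I|^{\Oh(1)}$.
\item[(b)] Unless $\textup{P}=\NP$, it has no kernel of size $2^{o(k)}$.
\item[(c)] Unless every problem in \NP\ can be solved in quasi-polynomial time, it
has no polynomial-time reduction to \RSPP that produces $k^{\Oh(1)}$ commodities.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:lower} and the \NP-completeness of \textsc{3-SAT-(2,2)}, a
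\textsc{3-SAT} formula of size $s$ can be transformed in polynomial time into an
equivalent instance with $k=\Oh(\log s)$. After deleting repeated clauses, $s$ is
polynomial in the number of variables.

An algorithm as in (a) would decide the formula in time $2^{s^{o(1)}}$,
contradicting ETH. A kernel as in (b) would give an instance of size $s^{o(1)}$,
and since \SPP is in \NP, we could turn it into an equivalent formula of size
$s^{o(1)}$. Every sufficiently large formula could then be shortened in polynomial
time, and repeating this would decide \textsc{3-SAT} in polynomial time. A
reduction as in (c), followed by Theorem~\ref{thm:main}, would decide the formula
in time $2^{(\log s)^{\Oh(1)}}$.
\end{proof}

\section{Concluding Remarks and Discussion}

Under ETH, the optimal dependence of \SPP on the number of commodities is
$2^{2^{\Theta(k)}}$. The lower bound needs both fixed routes and cycles in the
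network: by Theorems~\ref{thm:main} and~\ref{thm:dag}, removing either brings the
dependence down to $2^{k^{\Oh(1)}}$. Fixed routes also make the difference between
\NP-completeness and polynomial time at $T=1$.

We do not know whether our bound for \RSPP is tight. Its \NP-hardness rules out a
dependence of $2^{k^{o(1)}}$ under ETH, but the optimal power of $k$ in the
exponent remains open. It is also open whether \SPP on acyclic networks can be
solved in time $2^{\Oh(k)}|\I|^{\Oh(1)}$.

\end{document}
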